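# A short proof of the density theorem for covering numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** McNew and Setty proved that the set $\mathcal C$ of covering numbers has a natural density between $0.103230$ and $0.103398$. Their bounds rest on a computer search and an integer programming solver. We give an elementary proof of the slightly sharper estimate $0.103231<d(\mathcal C)<0.103393$. The main tool is a necessary condition for covering that is additive over prime powers. The numerical work consists of four printed tables, which can be checked with a calculator.

## 1. Introduction

A *covering system* is a finite family of residue classes whose union is $\mathbb Z$. A positive integer $n$ is a *covering number* if some covering system has as its moduli distinct divisors of $n$, all larger than 1. The classes
$$1 \bmod 2,\quad 1\bmod 3,\quad 2\bmod 4,\quad 2\bmod 6,\quad 0\bmod 12$$
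show that every multiple of 12 is a covering number. These multiples make up most of the set $\mathcal C$ of covering numbers, and the problem is to measure the rest.

It helps to allow repeated moduli. A *$t$-system on $m$* is a family of residue classes whose moduli are divisors of $m$ larger than 1, each used at most $t$ times. We call $m$ *$t$-covering* if some $t$-system on $m$ covers $\mathbb Z$. This property passes to multiples of $m$.

### 1.1. Notation

The letters $p,q$ denote primes, $\tau$ is the divisor function, and $d(\cdot)$ is natural density. We write $n_{<y}$ for the largest divisor of $n$ composed of primes below $y$, and put $\pi_y=\prod_{p<y}(1-1/p)$.

Let $\mathbf n=\prod_p p^{e_p}$ be a random formal product with independent exponents satisfying $\mathbb P(e_p\ge j)=p^{-j}$. A formal product is $t$-covering if one of its finite divisors is.

### 1.2. Background

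Sun [8] constructed covering numbers from chains of primes, and bounded their prime factors by divisor counts. Jones and White [4] found examples outside his family. McNew and Setty [5, Theorem 2.1] then proved that $d(\mathcal C)$ exists and that
$$0.103230<d(\mathcal C)<0.103398. \tag{1}$$

Theirs is the only earlier proof we know. Existence is deduced from estimates for smooth numbers and for integers with many divisors. The upper bound combines a bound involving generalized Bell numbers with the moment method of Behrend and Deléglise [3], run by computer over an adaptive partition of the integers. The lower bound uses 94 primitive covering numbers, some certified by integer programming.

Several ideas below come from earlier work.

- Corollary 3.3 and the chains of Section 3.1 are essentially Sun's.
- The reduction to $t$-systems is used in [5, Theorem 4.11 and Appendix B]. The small examples in Section 7 were selected from the list in [5], and one of them is due to Jones and White.
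- Discarding the prime power moduli before applying a union bound goes back to Berger, Felzenbaum and Fraenkel [2].
- The quantity we call load is a version of the quantity $c_k(1)$ of Balister, Bollobás, Morris, Sahasrabudhe and Tiba [1].

We have not seen the additive condition of Theorem 2.2 elsewhere.

## 2. Results

**Theorem 2.1.** *The natural density of $\mathcal C$ exists, and*
$$0.103231<d(\mathcal C)<0.103393.$$

This contains (1). The separate results of [5] on abundant numbers and on counting primitive covering numbers are neither used nor reproved here.

To state the main tool, fix $t\ge1$ and let $\omega=\frac12+i\beta$, where $\beta=\sqrt{t-1/4}$. Then $\omega^2=\omega-t$. For $x\geq 0$ and $p>t$ define
$$\varphi(x)=\frac{\arg(1+x\omega)}{\arg\omega}=\frac{\arctan\frac{2\beta x}{2+x}}{\arctan 2\beta},\qquad X(p^e)=\sum_{j=1}^e\frac1{(p-t)^j},\qquad \theta(p^e)=\varphi(X(p^e)).$$
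The function $\varphi$ increases from 0 towards 1. For $p\ge t+2$ we also allow $e=\infty$, with $X(p^\infty)=1/(p-t-1)$.

**Theorem 2.2.** *If $b$ is $t$-covering and all its prime factors exceed $t$, then $\sum_{p^e\|b}\theta(p^e)\ge1$.*

Sun's construction already supplies density $0.103206$. Theorem 2.2, with one refinement, bounds the remainder by tail probabilities of sums of independent random variables.

From prime number theory we use only Mertens' estimate $1/\pi_y\ll\log y$ and the classical value $\sum_p p^{-2}=0.45224742\ldots$. Subtracting the initial terms from this value gives
$$\sum_{p\ge53}p^{-2}<0.0039,\qquad \sum_{p\ge149}p^{-2}<0.00116. \tag{2}$$

## 3. Existence of the density

**Lemma 3.1.** *Let $p>t$. Every $t$-system on $p^e$ leaves uncovered a nonempty set $T$ of residues modulo $p^e$ with the following property. For $1\le j\le e$, each class modulo $p^j$ that meets $T$ contains exactly the proportion $(p-t)^{-j}$ of $T$.*

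*Proof.* Choose the base $p$ digits in turn. Each residue kept modulo $p^{j-1}$ has $p$ lifts modulo $p^j$, and at most $t$ of them are classes of the system. Keep exactly $p-t$ of the others. ∎

**Lemma 3.2.** *Suppose that $\gcd(\ell,b)=1$, $\ell\notin\mathcal C$ and $\ell b\in\mathcal C$. Then $b$ is $\tau(\ell)$-covering.*

*Proof.* Take a covering 1-system on $\ell b$. Its classes with moduli dividing $\ell$ miss some progression $a\bmod\ell$, so the other classes cover that progression. Enlarge each such class $r\bmod d'd$, where $d'\mid\ell$ and $1<d\mid b$, to $r\bmod d$. The progression meets every residue modulo $b$, so the enlarged classes cover $\mathbb Z$. Each $d$ occurs at most $\tau(\ell)$ times. ∎

The two lemmas give the following.

**Corollary 3.3.** *If $\ell\notin\mathcal C$, $p\nmid\ell$ and $p>\tau(\ell)$, then $\ell p^e\notin\mathcal C$ for every $e$.*

**Theorem 3.4.** *The density $d(\mathcal C)$ exists and equals $\mathbb P(\mathbf n\text{ is 1-covering})$.*

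*Proof.* Fix $y$. As $m$ runs over the integers composed of primes below $y$, the sets $\{n:n_{<y}=m\}$ partition $\mathbb N$. Their densities $\pi_y/m=\mathbb P(\mathbf n_{<y}=m)$ sum to 1. Hence $\mathcal C_y=\{n:n_{<y}\in\mathcal C\}$ has density $\mathbb P(\mathbf n_{<y}\in\mathcal C)$. As $y\to\infty$ this increases to the stated probability.

If $n\in\mathcal C\setminus\mathcal C_y$, then Corollary 3.3 gives a prime $p\ge y$ with $p\mid n$ and $\tau(n_{<p})\ge p$. The number of such $n\le x$ is at most
$$\sum_{p\ge y}\frac1p\sum_{\substack{n\le x\\ p\mid n}}\tau(n_{<p})\le\sum_{p\ge y}\frac1p\sum_{d=d_{<p}}\frac{x}{pd}=x\sum_{p\ge y}\frac1{p^2\pi_p}\ll x\sum_{p\ge y}\frac{\log p}{p^2}.$$
The last sum tends to 0 as $y\to\infty$. ∎

### 3.1. Sun numbers

We define *Sun numbers* recursively. The integer 1 is a Sun number. If $\ell$ is one and $p=\tau(\ell)+1$ is prime, then so is $\ell p^e$ for each $e\ge1$. These are the Sun-almost-covering numbers of [5]. By induction, the prime factors of a Sun number $\ell$ are at most $\tau(\ell)$, and Corollary 3.3 shows that $\ell\notin\mathcal C$.

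Read the primes $p$ in increasing order, putting $\ell=\mathbf n_{<p}$ and $t=\tau(\ell)$ at each step.

- If $p\ge t+2$, stop and say that $\mathbf n$ has *type $t$*.
- If $p\le t$ and $e_p>0$, stop and say that $\mathbf n$ has a *hit at $p$*.
- Otherwise pass to the next prime.

Throughout this process $\ell$ is a Sun number. Let $w_t$ be the sum of $1/\ell$ over the Sun numbers with $\tau(\ell)=t$. Then
$$w_1=1,\qquad w_t=\sum_{\substack{p,\ e\ge1\\(p-1)(e+1)=t}}w_{p-1}\,p^{-e}\quad(t>1).$$

Type $t$ occurs exactly when $\mathbf n_{<t+2}$ is a Sun number with $t$ divisors. A hit at $p$ occurs exactly when $e_p>0$ and $\mathbf n_{<p}$ is a Sun number with at least $p$ divisors. These events have respective probabilities
$$V_t=\pi_{t+2}\,w_t,\qquad U_p=\frac{\pi_p}{p}\sum_{q<p}\frac{w_{q-1}}{q-1}\,q^{\,2-\lceil p/(q-1)\rceil}. \tag{3}$$
For the second formula, group the Sun numbers by their largest prime $q$ and sum the geometric series over its exponent. Table 1 gives numerical values.

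Let $F_t$ be the probability that $\mathbf b=\prod_{p\ge t+2}p^{e_p}$ is $t$-covering. This product is independent of the event that $\mathbf n$ has type $t$. By Lemma 3.2, any finite set $\mathcal T$ of types therefore gives
$$d(\mathcal C)\le 1-\sum_{t\in\mathcal T}V_t+\sum_{t\in\mathcal T}V_tF_t. \tag{4}$$

## 4. A necessary condition for covering

Throughout this section $t$ is fixed, and all prime factors of the moduli exceed $t$.

**Definition 4.1.** An integer $m$ has *load at most $S$* if, for every $t$-system on $m$, there is a probability measure $\mu$ on the uncovered residues modulo $m$ such that
$$\sum_{1<d\mid m}\ \max_a\mu(a\bmod d)\le S.$$

Such an $m$ is not $t$-covering. The integer 1 has load at most 0. By Lemma 3.1, the prime power $p^e$ has load at most $X(p^e)$.

**Lemma 4.2.** *Let $m,m'$ be coprime, with loads at most $S,S'$. If $\varphi(S)+\varphi(S')<1$, then $mm'$ has load at most $S''$, where $\varphi(S'')=\varphi(S)+\varphi(S')$.*

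*Proof.* Since $\omega^2=\omega-t$, we have
$$(1+S\omega)(1+S'\omega)=(1-tSS')+(S+S'+SS')\,\omega .$$
By hypothesis this product has argument in $[0,\arg\omega)$. Hence $tSS'<1$, and
$$S''=\frac{S+S'+SS'}{1-tSS'}$$
satisfies $\varphi(S'')=\varphi(S)+\varphi(S')$.

Given a $t$-system on $mm'$, choose measures for its subsystems on $m$ and on $m'$, and form their product. For the product measure, the sum in Definition 4.1 is at most $S+S'+SS'$. The classes whose moduli divide neither $m$ nor $m'$ have total measure at most $tSS'$. Conditioning on the complement of their union proves the lemma. ∎

Adjoining prime powers one at a time gives the next statement. Its case $m=1$ is Theorem 2.2.

**Corollary 4.3.** *If $m$ has load at most $S$, $\gcd(m,b)=1$, and $mb$ is $t$-covering, then*
$$\varphi(S)+\sum_{p^e\|b}\theta(p^e)\ge1 .$$

When $m$ is close to being $t$-covering, a direct estimate of its load can be better. With products and sums over $p^e\|m$, put
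$$A=\prod\bigl(1+X(p^e)\bigr),\qquad E=A-1-\sum X(p^e),\qquad \Pi=\prod\Bigl(1-\frac1{p-t}\Bigr).$$

**Lemma 4.4.** *If $tE<1$, then $m$ has load at most $1+\dfrac{A-2+\Pi}{1-tE}$.*

*Proof.* Given a $t$-system on $m$, let $\nu$ be the product of the uniform measures on the sets supplied by Lemma 3.1. Classes of the system with prime power moduli have measure 0, and the others have total measure at most $tE$. Let $\mu$ be $\nu$ conditioned on the uncovered set, so that $\mu\le\nu/(1-tE)$.

For each $1<d\mid m$ choose a class $C_d$ modulo $d$ of largest $\mu$-measure. Let $f=\sum_d 1_{C_d}$, and let $g$ be the indicator of $\bigcup_{p\mid m}C_p$. Then $f\ge g$ and $\int f\,d\nu\le A-1$. Each $C_p$ has positive measure, so $\nu(C_p)=1/(p-t)$. By independence, $\int g\,d\nu=1-\Pi$. Thus
$$\sum_d\mu(C_d)\le1+\int(f-g)\,d\mu\le1+\frac{A-2+\Pi}{1-tE}.\qquad∎$$

For a fixed set of prime factors, both $E$ and this bound increase with the exponents. We may therefore replace an unbounded exponent by $\infty$.

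## 5. Upper bounds for the density of covering numbers

To treat all $t\le12$ with one table, we compare $\theta$ with a *score* $s$ that does not depend on $t$. Put $s(1)=0$, and define $s(p^e)$ for $p\geq 11$ as follows.

| $p$ | 11 | 13 | 17 | 19 | 23 | 29, 31 | 37 | 41–47 | 53–73 | 79–139 | $\ge149$ |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $e=1$ | 17 | 14 | 10 | 9 | 7 | 6 | 5 | 4 | 3 | 2 | $149/p$ |
| $e\ge2$ | 19 | 15 | 11 | 10 | 8 | 6 | 5 | 4 | 3 | 2 | $149/p$ |

For integers $k$ let $G_q(k)=\mathbb P\bigl(\sum_{p\ge q}s(p^{e_p})\ge k\bigr)$. This is nonincreasing in $k$ and equals 1 for $k\le0$. If $11\le q\le23$ and $q'$ is the next prime, conditioning on $e_q$ gives
$$G_q(k)=\frac{q-1}{q}G_{q'}(k)+\frac{q-1}{q^2}G_{q'}\bigl(k-s(q)\bigr)+\frac1{q^2}G_{q'}\bigl(k-s(q^2)\bigr). \tag{5}$$

The next lemma starts this recursion. It uses the symmetric function bound of [7] and the standard recursion for compound Poisson laws [6]. We derive both in the proof.

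**Lemma 5.1.** *Let $(\lambda_1,\dots,\lambda_6)=(0.19,\,0.124,\,0.096,\,0.07,\,0.028,\,0.068)$. Define $r_k=0$ for $k<0$, $r_0=\exp(-0.576)$, and $kr_k=\sum_{i=1}^6 i\lambda_i r_{k-i}$ for $k\ge1$. Then $G_{29}(k)\le1-\sum_{j<k}r_j$.*

*Proof.* Let $K_1,\dots,K_6$ be independent Poisson variables with means $\lambda_1,\dots,\lambda_6$. The indicator of $e_p>0$ is stochastically dominated by a Poisson variable of mean $-\log(1-1/p)$. For $2\le i\le6$, these means sum to less than $\lambda_i$ over the primes of score $i$. The total score of those primes is therefore dominated by $iK_i$.

Now let $Y=\sum_{p\ge149}x_p$, where $x_p=s(p^{e_p})\in[0,1]$. By (2),
$$\mathbb EY<0.173<\sigma:=1-\exp(-\lambda_1).$$
Consider the sum of $x_{p_1}\cdots x_{p_j}$ over ordered $j$-tuples of distinct primes. Its mean is at most $\sigma^j$. When $Y\ge j$, summing over one index at a time shows that it is at least $Y(Y-1)\cdots(Y-j+1)\ge j!$. Hence, for $j\geq 1$,
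$$\mathbb P(Y\ge j)\le\frac{\sigma^j}{j!}=\int_0^{\lambda_1}\frac{(1-e^{-u})^{j-1}e^{-u}}{(j-1)!}\,du\le\int_0^{\lambda_1}\frac{u^{j-1}e^{-u}}{(j-1)!}\,du=\mathbb P(K_1\ge j).$$

So $\lfloor Y\rfloor$ is dominated by $K_1$. The other scores are integers, so $G_{29}(k)\le\mathbb P(\sum_i iK_i\ge k)$. Differentiating the generating function $\exp\sum_i\lambda_i(z^i-1)$ shows that $\mathbb P(\sum_i iK_i=k)=r_k$. ∎

Table 2 lists the resulting bounds for $G_{29}$, $G_{23}$, $G_{19}$ and $G_{17}$. Bounds for $G_{13}$ and $G_{11}$ follow from those for $G_{17}$ by (5).

Call $N$ *admissible* for $(t,q)$ if $N\theta(p^e)\le s(p^e)$ for all $p\ge q$ and all $e$. This is a finite check. For $p\le23$ it suffices to test $e=1$ and $e=\infty$. For $p\ge29$ we have
$$\theta(p^e)\le\frac{\beta}{(p-t-\frac12)\arg\omega},\qquad s(p)\bigl(p-t-\tfrac12\bigr)\ge\min(171-6t,\ 148.5-t).$$
The second inequality need only be tested at the first prime of each range in the score table. All primes $p\geq 29$ are thus handled by the single condition
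$$N\beta/\arg\omega\le\min(171-6t,\ 148.5-t). \tag{6}$$

**Lemma 5.2.** *Let $N$ be admissible for $(t,q)$, and let $B$ be a set of possible values of $\mathbf b_{<q}$. Suppose every $m\in B$ has load at most $S$, where $\varphi(S)\le\alpha$. Then*
$$\mathbb P(\mathbf b_{<q}\in B\text{ and }\mathbf b\text{ is $t$-covering})\le\mathbb P(B)\,G_q\bigl(\lfloor N(1-\alpha)\rfloor\bigr),$$
*where $\mathbb P(B)=\mathbb P(\mathbf b_{<q}\in B)$.*

*Proof.* On this event, Corollary 4.3 gives $\sum_{p\ge q}\theta(p^{e_p})\ge1-\alpha$. The primes $p\ge q$ then have total score at least $N(1-\alpha)$. Their exponents are independent of $\mathbf b_{<q}$. ∎

## 6. Upper bound computations

### 6.1. Types up to 12

Each row of Table 3 is one application of Lemma 5.2. The set $B$ is specified by the exponents of the primes in $[t+2,q)$, listed in increasing order of the primes. For each $t$, the rows exhaust all possible exponents. Every listed $N$ satisfies (6) and the tests at $p\le23$.

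In an unstarred row, $\alpha$ bounds $\sum\theta(p^e)$ at the largest allowed exponents, and Lemma 4.2 supplies the load bound. In a starred row, the load bound comes from Lemma 4.4. Three rows use only the trivial bound $\mathbb P(B)$.

As an example we work out the largest contribution, where $t=3$, $q=11$ and $B=\{5^2\cdot7\}$. Here $A=35/16$, $E=3/16$ and $\Pi=3/8$, so the load is at most $16/7$. Since $\varphi(16/7)<0.8266$ and $N=110$, we need $G_{11}(19)$. Table 2 and (5) give $G_{13}(19)\le0.0260$ and $G_{13}(2)\le0.4735$. Therefore
$$G_{11}(19)\le\frac{110\cdot0.0260+10\cdot0.4735+1}{121}<0.0711 .$$
The contribution to $V_3F_3$ is at most $\frac1{12}\cdot\frac4{125}\cdot\frac6{49}\cdot0.0711<23.22\cdot10^{-6}$.

Adding the last column of Table 3 gives
$$\sum_{t\le12}V_tF_t\le159.09\cdot10^{-6}. \tag{7}$$

### 6.2. Larger types

Here a first moment suffices. Put
$$M_t=\sum_{p\ge t+2}\mathbb E\,X(p^{e_p})=\sum_{p\ge t+2}\frac1{p(p-t)-1}.$$
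If $\mathbf b$ is $t$-covering, then $tE\ge1$ by Lemma 4.4. The quantity $E$ is the sum of the elementary symmetric functions of degree at least 2 in the independent variables $X(p^{e_p})$. Markov's inequality gives
$$F_t\le t\sum_{j\ge2}\frac{M_t^j}{j!}=t\bigl(\exp M_t-1-M_t\bigr). \tag{8}$$
For $t\le36$, it follows from (2) that
$$M_t\le\sum_{t+2\le p\le47}\frac1{p(p-t)-1}+\frac{0.0039\cdot53^2}{53(53-t)-1}. \tag{9}$$

These bounds increase with $t$ as long as the least prime $p\ge t+2$ stays the same. Table 4 evaluates them at the largest $t$ in each of nine groups. The types in these groups contribute at most $19.23\cdot10^{-6}$ to $\sum V_tF_t$.

Let $\mathcal T$ consist of the types in Tables 1 and 4. Their probabilities sum to more than $0.896786$. By (4) and (7),
$$d(\mathcal C)<(103214+159.09+19.23)\cdot10^{-6}<0.103393 .$$

## 7. Lower bounds for $d(\mathcal C)$

Say that $m$ *raises $t$ to $u$* if there are a $t$-system on $m$ and $u$ further families of residue classes such that:

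- each family covers every integer that the $t$-system misses;
- the moduli in the families divide $m$, and each divisor of $m$, including 1, is used at most $t$ times in all the families together.

**Lemma 7.1.** *If $m$ raises $t$ to $u$, and $b$ is $u$-covering and coprime to $m$, then $mb$ is $t$-covering.*

*Proof.* Take a covering $u$-system on $b$. Label its classes with $1,\dots,u$ so that classes of equal modulus receive different labels. Intersect each class labelled $i$ with every member of the $i$th family. These intersections cover everything missed by the $t$-system on $m$. They use each modulus $d'd$, where $d'\mid m$ and $1<d\mid b$, at most $t$ times. ∎

The power $p^e$ raises $p-1$ to $(p-1)(e+1)$. Indeed, the classes $rp^{j-1}\bmod p^j$ with $1\le r<p$ and $1\le j\le e$ miss only $0\bmod p^e$. For the families, take $p-1$ copies of $\{0\bmod p^j\}$ for each $0\le j\le e$.

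Now apply Lemma 7.1 successively to the prime powers of a Sun number $\ell$, starting with the largest prime. We find that $\ell b\in\mathcal C$ whenever $b$ is $\tau(\ell)$-covering and coprime to $\ell$. A prime $p\le t$ is clearly $t$-covering, so every hit makes $\mathbf n$ 1-covering.

One further construction supplies the remaining density that we need.

**Lemma 7.2.** *In each row below, $p^gq^h$ raises $t$ to $u$.*

| $t$ | $p^g$ | $q^h$ | $u$ | Families used in the proof |
|---|---|---|---|---|
| 8 | $11$ | $13$ | 17 | seven of I(1,1), one of II(1), one of III(1) |
| 5 | $7^2$ | $11$ | 15 | five of I(1,1), five of II(2) |
| 3 | $5^2$ | $7$ | 9 | three of I(1,1), three of II(2) |
| 3 | $5^2$ | $7^2$ | 11 | three of I(1,2), three of II(2), one of III(1), one of III(2) |

*Proof.* For $1\le i\le g$, put the $t$ classes $rp^{i-1}\bmod p^i$ with $p-t\le r<p$ into the system. Call the corresponding classes with $1\le r<p-t$ the *$p$-branches*. Do the same for $q$.

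In every row $(p-t-1)(q-t-1)\le t$. We may therefore also put into the system every intersection of a $p$-branch with a $q$-branch. An uncovered integer is divisible by $p^g$ or lies in a $p$-branch. Likewise it is divisible by $q^h$ or lies in a $q$-branch. It cannot lie in branches of both kinds.

Consequently each of the following families covers all the uncovered integers.

- I$(i,j)$ consists of $0\bmod p^i$ and $0\bmod q^j$.
- II$(i)$ consists of $0\bmod p^i$ and the intersections of the $p$-branches with $0\bmod q^h$. These intersections use each of $pq^h,\dots,p^gq^h$ exactly $p-t-1$ times.
- III$(i)$ consists of $0\bmod q$ and the intersections of the $q$-branches of modulus $q$ with $0\bmod p^i$. These intersections use $p^iq$ exactly $q-t-1$ times.

Take the listed families together with $t$ copies of $\{\mathbb Z\}$. This gives $u$ families, and no modulus occurs in them more than $t$ times. ∎

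The number $11\cdot13$ is 9-covering, since nine classes modulo each prime leave only $2\cdot4$ classes modulo 143. Lemmas 7.1 and 7.2 now show that

- $11\cdot13\cdot17=2431$ is 8-covering;
- $7^2\cdot11\cdot13=7007$ is 5-covering;
- $5^2\cdot7\cdot11\cdot13=25025$ and $5^2\cdot7^2\cdot11=13475$ are 3-covering.

Different hits and types are mutually exclusive. Within type 3, we count multiples of 25025 only when $e_7=1$, which avoids overlap with multiples of 13475. Table 1 then gives
$$d(\mathcal C)\ge\sum_{p\le31}U_p+\frac{V_9}{143}+\frac{V_8}{2431}+\frac{V_5}{7007}+\frac{V_3}{13475}+\frac67\cdot\frac{V_3}{25025}>(103206.3+25.6)\cdot10^{-6}.$$
This exceeds $0.103231$ and completes the proof of Theorem 2.1. ∎

## Appendix A. Tables

The entries were worked out from the displayed formulas without running a program.

**Table 1.** Values of (3), each to within $0.002$. Note that $U_2=0$.

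| $t$ | $10^6V_t$ | $p$ | $10^6U_p$ |
|---|---|---|---|
| 1 | 500000.000 | 3 | 83333.333 |
| 2 | 166666.667 | 5 | 13888.889 |
| 3 | 83333.333 | 7 | 5026.455 |
| 4 | 77777.778 | 11 | 708.373 |
| 5 | 16666.667 | 13 | 116.894 |
| 6 | 19841.270 | 17 | 65.726 |
| 7 | 3571.429 | 19 | 39.114 |
| 8 | 19351.852 | 23 | 22.110 |
| 9 | 892.857 | 29 | 3.142 |
| 10 | 1688.512 | 31 | 2.314 |
| 11 | 202.922 | | |
| 12 | 5104.660 | | |

**Table 2.** Upper bounds for $10^4G_q(k)$. The column $q=29$ comes from Lemma 5.1. Each later column comes from the printed preceding column by (5), rounding up. For $k>40$, use the entry at 40.

| $k$ | $q=29$ | 23 | 19 | 17 | $k$ | $q=29$ | 23 | 19 | 17 |
|---|---|---|---|---|---|---|---|---|---|
| **1** | 4379 | 4624 | 4907 | 5207 | **21** | .27 | .92 | 6.49 | 26.6 |
| **2** | 3311 | 3602 | 3939 | 4296 | **22** | .15 | .54 | 4.08 | 19.0 |
| **3** | 2512 | 2838 | 3215 | 3615 | **23** | .077 | .31 | 2.21 | 13.0 |
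| **4** | 1834 | 2190 | 2602 | 3038 | **24** | .042 | .17 | 1.35 | 8.65 |
| **5** | 1282 | 1662 | 2101 | 2566 | **25** | .021 | .095 | .84 | 6.37 |
| **6** | 964 | 1357 | 1812 | 2294 | **26** | .012 | .050 | .51 | 4.14 |
| **7** | 454 | 870 | 1351 | 1860 | **27** | .007 | .029 | .30 | 2.42 |
| **8** | 301 | 489 | 990 | 1520 | **28** | .004 | .016 | .18 | 1.56 |
| **9** | 198 | 336 | 845 | 1384 | **29** | .002 | .009 | .095 | 1.03 |
| **10** | 126 | 232 | 479 | 1040 | **30** | .001 | .005 | .055 | .65 |
| **11** | 76.1 | 154 | 339 | 626 | **31** | .001 | .003 | .033 | .43 |
| **12** | 48.8 | 104 | 251 | 472 | **32** | .001 | .002 | .019 | .27 |
| **13** | 24.1 | 65.6 | 180 | 362 | **33** | .001 | .002 | .012 | .15 |
| **14** | 14.6 | 34.7 | 122 | 271 | **34** | .001 | .002 | .008 | .090 |
| **15** | 8.73 | 21.8 | 93.0 | 213 | **35** | .001 | .002 | .005 | .056 |
| **16** | 5.09 | 13.7 | 60.2 | 165 | **36** | .001 | .002 | .004 | .035 |
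| **17** | 2.85 | 8.35 | 34.8 | 114 | **37** | .001 | .002 | .003 | .022 |
| **18** | 1.66 | 5.00 | 22.9 | 81.1 | **38** | .001 | .002 | .003 | .014 |
| **19** | .83 | 2.97 | 15.4 | 64.8 | **39** | .001 | .002 | .003 | .009 |
| **20** | .48 | 1.56 | 9.80 | 38.7 | **40** | .001 | .002 | .003 | .007 |

**Table 3.** Applications of Lemma 5.2, with $k=\lfloor N(1-\alpha)\rfloor$. The last two columns are upper bounds. A blank in the first column repeats the entry above it.

| $t,\ q,\ N$ | Exponents | $\alpha$ | $k$ | $10^4G_q(k)$ | $10^6V_t\,\mathbb P(B)\,G_q(k)$ |
|---|---|---|---|---|---|
| 1, 11, 178 | ≤2, any, 0 | .6531 | 61 | .0124 | .52 |
| | any, 0, any | .6492 | 62 | .0105 | .42 |
| | ≤1, ≥1, ≥1 | .6993 | 53 | .161 | .21 |
| | 2, ≥1, ≥1 | .7862\* | 38 | 16.9 | 1.79 |
| | ≥3, ≥1, 0 | .7317 | 47 | 1.33 | .43 |
| | ≥3, 1, ≥1 | .8152\* | 32 | 66.9 | 2.84 |
| | ≥3, ≥2, ≥1 | .8640\* | 24 | 314 | 3.33 |
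| 2, 11, 133 | ≤1, any | .5353 | 61 | .0124 | .20 |
| | ≥2, any | .6389 | 48 | .942 | .63 |
| 3, 11, 110 | 0, any | .3463 | 71 | .0071 | .05 |
| | 1, 0 | .4584 | 59 | .0201 | .03 |
| | 2, 0 | .5754 | 46 | 1.75 | .41 |
| | ≥3, 0 | .6538 | 38 | 16.9 | .97 |
| | 2, 1 | .8266\* | 19 | 711 | 23.22 |
| | 3, 1 | .8685\* | 14 | 1836 | 12.00 |
| | ≥4, 1 | .9078\* | 10 | 2482 | 4.06 |
| | 1, ≥2 | .7803\* | 24 | 314 | 8.55 |
| | 2, ≥2 | .8926\* | 11 | 2134 | 11.62 |
| | 3, ≥2 | .9472\* | 5 | 3762 | 4.10 |
| | ≥4, ≥2 | trivial | 0 | 10000 | 2.73 |
| 3, 13, 110 | 1, 1, 0 | .7346 | 29 | 17.7 | 2.63 |
| | 1, 1, 1 | .8386\* | 17 | 388 | 5.24 |
| | 1, 1, ≥2 | .8598\* | 15 | 626 | .85 |
| 4, 11, 86 | ≤1 | .3834 | 53 | .161 | 1.23 |
| | ≥2 | 1/2 | 43 | 4.22 | .67 |
| 5, 11, 67 | 0 | 0 | 67 | .0073 | .02 |
| | ≥3 | .7196 | 18 | 828 | 4.03 |
| 5, 13, 71 | 1, 0 | .5330 | 33 | 5.22 | .97 |
| | 1, 1 | .7735 | 16 | 489 | 8.25 |
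| | 1, ≥2 | .7942\* | 14 | 1020 | 1.73 |
| | 2, 0 | .6478 | 25 | 56.5 | 1.50 |
| | 2, ≥1 | .8984\* | 7 | 2487 | 6.60 |
| 6, 11, 52 | none | 0 | 52 | .230 | .46 |
| 7, 11, 41 | none | 0 | 41 | 8.76 | 3.13 |
| 8, 17, 48 | 0, 0 | 0 | 48 | .007 | .02 |
| | 0, ≥1 | .3977 | 28 | 1.56 | .22 |
| | 1, 0 | .4824 | 24 | 8.65 | 1.28 |
| | ≥2, 0 | .6024 | 19 | 64.8 | .96 |
| | 1, 1 | .8187 | 8 | 1520 | 17.27 |
| | 1, ≥2 | .8519\* | 7 | 1860 | 1.77 |
| | ≥2, 1 | .9090\* | 4 | 3038 | 3.46 |
| | ≥2, ≥2 | trivial | 0 | 10000 | .95 |
| 9, 17, 41 | 0, 0 | 0 | 41 | .007 | .01 |
| | 0, ≥1 | 1/2 | 20 | 38.7 | .25 |
| | 1, 0 | .6194 | 15 | 213 | 1.46 |
| | ≥2, 0 | .7850 | 8 | 1520 | 1.04 |
| | ≥1, ≥1 | trivial | 0 | 10000 | 6.25 |
| 10, 17, 34 | 0 | 0 | 34 | .090 | .02 |
| | 1 | .5160 | 16 | 165 | 1.98 |
| | ≥2 | .6344 | 12 | 472 | .48 |
| 11, 17, 29 | 0 | 0 | 29 | 1.03 | .02 |
| | 1 | .6477 | 10 | 1040 | 1.50 |
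| | ≥2 | .8044 | 5 | 2566 | .31 |
| 12, 17, 24 | none | 0 | 24 | 8.65 | 4.42 |
| **Total** | | | | | **159.09** |

The two entries $1/2$ are exact, since $\varphi(t^{-1/2})=1/2$.

**Table 4.** The larger types. The second column comes from (3) and is correct to within $0.002$. The other columns are upper bounds from (8) and (9).

| $t$ | $10^6\sum V_t$ | $M_t$ | $F_t$ | $10^6\sum V_tF_t$ |
|---|---|---|---|---|
| 13–14 | 201.798 | .0486 | .0169 | 3.42 |
| 15 | 11.707 | .0628 | .0303 | .36 |
| 16 | 468.007 | .0384 | .0120 | 5.62 |
| 17 | 2.755 | .0493 | .0211 | .06 |
| 18–20 | 528.788 | .0324 | .0107 | 5.66 |
| 22–24 | 393.547 | .0244 | .0073 | 2.88 |
| 28–29 | 3.000 | .0333 | .0163 | .05 |
| 30–35 | 39.695 | .0340 | .0205 | .82 |
| 36 | 38.822 | .0224 | .0092 | .36 |
| **Total** | | | | **19.23** |
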